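\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FB}{\mathsf{FB}}
\newcommand{\SB}{\mathsf{SB}}
\newcommand{\EP}{\mathsf{EP}}

\title{Ex-Post Participation without Deficits:\\ Beyond Bilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bayesian mechanisms for agents with independent single-parameter types in which no agent ever loses money and the designer never runs a deficit. Either requirement alone is known to be free. Their joint cost has been understood only in special cases, chiefly regular bilateral trade, where it is zero. We determine its worst case. For profit, the two requirements are always free: for every feasible set and cost function, Myerson's optimal allocation has a payment rule that meets both and earns the same expected profit. For gains from trade, they cost a factor of exactly $d$ in markets with $d$ sides, and hence exactly $n$ with $n$ agents. There are public projects for which the first best is attainable under either requirement alone, while every mechanism meeting both obtains about $1/n$ of it. In bilateral trade, no mechanism meeting both can guarantee more than half of the Myerson--Satterthwaite second best. The analysis rests on a characterization of the interim payoffs that are compatible with both requirements.
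\end{abstract}

\section{Introduction}

\subsection{Motivation}

Many economic decisions need the consent of several privately informed parties. A sale needs a buyer and a seller, a supply chain needs a firm at every stage, and a jointly financed project needs its contributors. Following Myerson and Satterthwaite \cite{MS83}, the usual way to ask what such parties can achieve is to maximize the gains from trade over Bayesian incentive compatible mechanisms with voluntary participation and no outside money. The optimum is called the second best.

Each of the two constraints has a weak and a strong form. Participation is \emph{interim} individually rational (IR) if every type gains on average, and \emph{ex-post} IR if no agent ever loses. The budget may balance on average, or the mechanism may be required to avoid a deficit in every state. The second best is computed under the weak forms. With independent types, either one can be strengthened without changing the allocation or any type's expected payoff \cite{AGV79,BN09}.

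These two repairs pull in opposite directions. To protect the agents, one lets the designer absorb the fluctuations in surplus. To protect the designer, one passes them to the agents, who must then make large payments in states where they receive nothing. Many institutions can do neither. Two bargainers have no banker and will refuse a price at which they lose, and a crowdfunded project must cover its cost from pledges that backers are willing to honor.

Gresik \cite{G91} showed that both strong constraints can be met at no loss in a class of bilateral problems with well-behaved densities. This leaves open how much they can cost for other priors and for more agents. The question bears on the recent theorems that the second best is at least half of the first best \cite{LQRW26,BLWZ26,LQW26,BCWWX26}, all of which assume interim IR.

\subsection{Our Contribution}

We answer this question for single-parameter environments with arbitrary feasibility constraints and production costs. The answer depends on the designer's objective.

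\paragraph{Dividing the Surplus.} Our starting point is an idea of Bojko, McAfee, Paes Leme, Sivan and Vassilvitskii \cite{BMPSV}, who minimize the revenue risk of an auction while holding interim payments fixed. They give each bidder a score that depends on her own type, and split the highest score into that bidder's score plus a non-negative slack. The first part has the same effect under every payment rule, and the second vanishes if only the top scorer pays. We apply this decomposition to utilities. It shows that a collection of types can be paid rents only out of the states in which at least one of those types is present. These inequalities characterize the payoffs that can be delivered without losses or deficits (Theorem~\ref{thm:char}).

\paragraph{Profit.} With production costs, the usual payments for Myerson's optimal allocation can leave the designer with a deficit. We show that this is always avoidable. An explicit rule, in which the agents successively take fractions of the remaining surplus, earns the optimal expected profit, is ex-post IR, and never runs a deficit (Theorem~\ref{thm:profit}). No regularity of the priors and no structure on the costs is needed.

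\paragraph{Gains from Trade.} Call a group of agents a \emph{side} if its members are substitutes, in the sense of Section~\ref{sec:sides}. A matching market has two sides, and any market with $n$ agents has at most $n$. With $d$ sides, a $1/d$ fraction of the second best can be obtained under both strong constraints (Theorem~\ref{thm:guarantee}), and no larger fraction can be guaranteed (Theorem~\ref{thm:lower}). In the hard instances the agents are i.i.d.\ and the second best equals the first best. The loss persists even if a donor will cover any deficit up to a fixed multiple of the expected first-best surplus.

\subsection{Related Work}

The closest work on approximation is that of Brustle, Cai, Wu and Zhao \cite{BCWZ17}. They obtain half of the second best in two-sided markets by letting a random side propose its favorite mechanism. In bilateral trade their mechanism meets both strong constraints. For matching markets, Babaioff, Cai, Gonczarowski and Zhao \cite{BCGZ18} meet both with a quarter of the second best, together with asymptotic efficiency. Babaioff, Rubinstein, Tan and Wang \cite{BRTW26} give payments for the allocation of \cite{BCWZ17} that meet both. So the matching-market case of Theorem~\ref{thm:guarantee} is known, and we borrow the bound on the benchmark from \cite{BCWZ17}. The factor one half is known to be tight for the random proposer \cite{H26}. We show that it is tight for every mechanism, and we treat any number of sides.

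A parallel literature compares mechanisms with the first best. The random proposer obtains a constant fraction of it \cite{DMSW22}, now known to be at least $1/e$ \cite{BWZ26}. Liu, Qin, Ren and Wang \cite{LQRW26} give bilateral instances in which the second best is only half of the first best. Such bounds do not separate interim from ex-post IR, since they apply to both.

Ex-post participation has been studied for bilateral trade with discrete values \cite{FSV16}, for partnerships \cite{GMO11}, and in the stronger form of quitting rights \cite{CJ07}. These papers give possibility and impossibility results, and do not bound the loss. Profit maximization with a fixed cost is studied by Cornelli \cite{C96}, and public projects with interim IR by Mailath and Postlewaite \cite{MP90}.

Finally, Theorem~\ref{thm:char} is a supply--demand theorem in the tradition of Gale \cite{Ga57} and Border \cite{B91}. Taking conditional expectations along an ordering of the agents goes back to Cr\'emer and Riordan \cite{CR85}. Their corrections to payments are additive. Ours are multiplicative, which keeps utilities non-negative.

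\section{Model and Preliminary Results}

\subsection{Setup and Mechanisms}

\paragraph{Setup.} There are $n\ge2$ agents and a finite set of outcomes $\mathcal X\subset\R_+^n$ that contains $0$. Outcome $x$ costs $C(x)\in\R$, with $C(0)=0$. Agent $i$ has a private type $v_i\in V_i\subset\R$ and utility $v_ix_i-p_i$ when she pays $p_i$. Types are independent. Each prior either has finite support $V_i$, or has a continuous positive density on a compact interval $V_i$.

A seller with cost $c$ is an agent of type $-c$, so the model includes double auctions and matching markets. In a \emph{public project}, $\mathcal X=\{0,(1,\dots,1)\}$. A public project with two agents is bilateral trade after a shift of the values.

\paragraph{Mechanisms.} A mechanism maps reports to a possibly random outcome and to payments of either sign. Under truthful reporting, denote the realized surplus and utilities by
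\[
S=\sum_iv_ix_i-C(x),\qquad u_i=v_ix_i-p_i .
\]
The designer's profit is $\sum_ip_i-C(x)=S-\sum_iu_i$. Let $X_i(v_i)=\E[x_i\mid v_i]$ and $U_i(v_i)=\E[u_i\mid v_i]$. The mechanism is \emph{Bayesian incentive compatible} (BIC) if
\begin{equation}\label{eq:bic}\tag{BIC}
U_i(v)\ge U_i(v')+(v-v')X_i(v')\qquad\text{for all $i$ and all } v,v'\in V_i .
\end{equation}
This implies that $X_i$ is non-decreasing.

A BIC mechanism is \emph{admissible} if it is interim IR, meaning $U_i\ge0$, and its expected profit is non-negative. It is \emph{ex-post admissible} if, for every type profile and every realization of its coins,
\begin{equation}\label{eq:ep}\tag{EP}
u_i\ge0\ \text{ for all } i,\qquad \sum_iu_i\le S .
\end{equation}
It is \emph{exactly balanced} if $\sum_iu_i=S$ always. We write $\FB$, $\SB$ and $\EP$ for the supremum of $\E[S]$ over all allocation rules, admissible mechanisms and ex-post admissible mechanisms, respectively.

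\subsection{Payoff Equivalence}

Condition \eqref{eq:bic} involves only $X_i$ and $U_i$. We may therefore choose any random variables $\hat u_i$ with $\E[\hat u_i\mid v_i]=U_i(v_i)$ and charge $p_i=v_ix_i-\hat u_i$. Incentives and expected profit do not change.

The choice $\hat u_i=U_i(v_i)$ makes an admissible mechanism ex-post IR. To remove deficits instead, let $D=S-\sum_iU_i(v_i)$. Add $D-\E[D\mid v_1]$ to $U_1(v_1)$ and $\E[D\mid v_1]-\E[D]$ to $U_2(v_2)$. The profit becomes the constant $\E[D]\ge0$, which can be rebated as a lump sum. Thus each half of \eqref{eq:ep} is free by itself.

We call random variables $(\hat u_i)$ that satisfy \eqref{eq:ep} a \emph{division} of $S$. A division \emph{delivers} $(U_i)$ if $\E[\hat u_i\mid v_i]=U_i(v_i)$ for all $i$ and $v_i$.

\subsection{Virtual Values}

We use the following standard properties of ironed virtual values \cite{M81,E07}. Appendix~\ref{app:virtual} contains a proof.

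\begin{lemma}\label{lem:virtual}
For each agent there is a bounded non-decreasing function $\phi_i:V_i\to\R$ with these properties.
\begin{enumerate}
\item[(i)] $\phi_i(v)\le v$ for all $v$.
\item[(ii)] Every BIC and interim IR mechanism satisfies $\E[p_i]\le\E[\phi_i(v_i)x_i]$.
\item[(iii)] Let $J$ be a ray $[\theta,\infty)$ or $(\theta,\infty)$, and suppose $B=\{v:\phi_i(v)\in J\}$ is non-empty. Then $\E[\phi_i(v_i)\one\{v_i\in B\}]=(\inf B)\,\P[v_i\in B]$.
\end{enumerate}
\end{lemma}

\subsection{Sides}\label{sec:sides}

For weights $w\in\R^n$, let $W(w)=\max_{x\in\mathcal X}(w\cdot x-C(x))$, and let $W_{-i}(w)$ be the same maximum over outcomes with $x_i=0$. Then $W\ge W_{-i}\ge0$. A set $G$ of agents is a \emph{side} if
\begin{equation}\label{eq:side}
\sum_{i\in G}\big(W(w)-W_{-i}(w)\big)\le W(w)\qquad\text{for all } w .
\end{equation}
An environment is \emph{$d$-sided} if its agents can be partitioned into $d$ sides. The empty set and all singletons are sides, so every environment is $n$-sided.

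For an example, suppose outcomes are collections of disjoint deals drawn from a downward-closed family, where each deal involves a set of agents and has its own cost. If no deal involves two members of $G$, then $G$ is a side. Indeed, in an optimal collection every deal has non-negative net weight, and $W-W_{-i}$ is at most the net weight of the deal containing $i$. Hence matching markets are $2$-sided and supply chains with $d$ stages are $d$-sided.

\section{Dividing the Surplus Ex Post}

\subsection{The Score Decomposition}

The following is the decomposition of \cite{BMPSV}, with utilities in the place of payments.

\begin{lemma}\label{lem:score}
Suppose that a division of $S$ delivers $(U_i)$. Then for all bounded scores $\lambda_i:V_i\to\R_+$,
\begin{equation}\label{eq:score}
\sum_i\E[\lambda_i(v_i)U_i(v_i)]\le\E\big[S\max_j\lambda_j(v_j)\big].
\end{equation}
\end{lemma}

\begin{proof}
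Let $\Lambda=\max_j\lambda_j(v_j)$. For each $i$ write $\Lambda=\lambda_i(v_i)+\mu_i$, where $\mu_i\ge0$. Then
\[
\E[\Lambda S]\ge\sum_i\E[\Lambda\hat u_i]=\sum_i\E[\lambda_i(v_i)\hat u_i]+\sum_i\E[\mu_i\hat u_i].
\]
Conditioning on $v_i$ turns the first sum on the right into the left side of \eqref{eq:score}. The second sum is non-negative.
\end{proof}

Equality holds when the whole surplus always goes to an agent with the highest score. Constant scores give the expected budget constraint. All other scores give constraints that the second best ignores.

\subsection{Illustrative Example}\label{sec:example}

Two agents can build a project that costs $1$. Their values are i.i.d.\ and equal $0$, $0.1$, $1$ and $2$ with probabilities $0.79$, $0.1$, $0.1$ and $0.01$. Build when $v_1+v_2>1$, and charge each agent the lowest type at which the project would still be built. This mechanism is truthful and efficient. The profiles $(2,0)$, $(1,0.1)$, $(1,1)$, $(2,1)$, $(2,2)$ and their mirror images contribute
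\[
0.0158+0.002-0.008-0.0018-0.0001>0
\]
to its expected profit, and the other profiles contribute nothing. So $\SB=\FB$.

In any efficient BIC and interim IR mechanism, however, $X_i(0.1)\ge0.11$, and hence $U_i(1)\ge0.9\cdot0.11$. For the scores $\lambda_i=\one\{v_i=1\}$, the left side of \eqref{eq:score} is at least $0.0198$. The right side is $0.01+0.002+0.004=0.016$. No ex-post admissible mechanism is efficient. The money needed to pay type $1$ is earned at the profile $(2,0)$, where no agent of type $1$ is present to receive it.

\subsection{Characterization}

\begin{theorem}[Feasibility Condition]\label{thm:char}
Let the priors have finite support, and fix a BIC and interim IR mechanism. It has an ex-post admissible payment rule with the same interim utilities if and only if $S\ge0$ almost surely and, for all sets $A_i\subseteq V_i$,
\begin{equation}\label{eq:sets}
\sum_i\E\big[U_i(v_i)\one\{v_i\in A_i\}\big]\le\E\big[S\,\one\{v_i\in A_i\text{ for some } i\}\big].
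\end{equation}
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{lem:score} with $\lambda_i=\one\{v_i\in A_i\}$. For sufficiency, apply \eqref{eq:sets} to $A_i=\{\lambda_i>s\}$ and integrate over $s\ge0$. This gives \eqref{eq:score} for all scores.

Regard divisions as functions of the finitely many pairs $(v,x)$ that occur with positive probability. They form a non-empty compact convex set. Choose a division $\hat u$ that minimizes $\sum_i\E[(U_i-\hat U_i)_+^2]$, where $\hat U_i=\E[\hat u_i\mid v_i]$. Take the shortfalls $\lambda_i=(U_i-\hat U_i)_+$ as scores, and let $u^*$ give all of $S$ to an agent with the highest score. Moving from $\hat u$ towards $u^*$ cannot lower the objective, so
\[
\sum_i\E[\lambda_i\hat U_i]\ge\sum_i\E[\lambda_iu_i^*]=\E\big[S\max_j\lambda_j\big]\ge\sum_i\E[\lambda_iU_i].
\]
It follows that $\sum_i\E[\lambda_i^2]\le0$, that is, $\hat U_i\ge U_i$ for every type. Multiplying $\hat u_i$ by $U_i(v_i)/\hat U_i(v_i)$, with $0/0=0$, gives a division that delivers $(U_i)$.
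\end{proof}

We next give a sufficient condition that is easier to check. Number the agents, and let $u_l\ge0$ be random variables with interim means $U_l$. Let $H_k$ be the event that $k$ is the first agent with $v_k\in A_k$. The left side of \eqref{eq:sets} is at most $\sum_k\E[\one_{H_k}\sum_{l\ge k}u_l]$, and the right side is $\sum_k\E[\one_{H_k}S]$. So it is enough that, given the first $k$ types, the surplus covers the rents of agents $k,k+1,\dots$ on average. In this case the division can be written down, for continuous priors as well. We allow a group $G$ of agents to come first as a block.

\begin{lemma}[Sequential Division]\label{lem:seq}
Fix a set $G$ of agents and label the others $1,\dots,m$. Let $\E_k$ denote expectation given $(v_i)_{i\in G}$ and $v_1,\dots,v_k$. Let $S$ and $(u_i)$ be bounded non-negative functions of the types with
\begin{align}
\E_k\Big[S-\sum_{l=k}^mu_l\Big]&\ge0\qquad\text{for } k=1,\dots,m,\label{eq:seqa}\\
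\E_0\Big[S-\sum_{l=1}^mu_l\Big]&\ge\sum_{i\in G}\E_0[u_i].\label{eq:seqb}
\end{align}
Set $L_m=S$. For $k=m,\dots,1$ and for $i\in G$, with $0/0=0$, define
\[
\hat u_k=\frac{\E_k[u_k]}{\E_k[L_k]}\,L_k,\qquad L_{k-1}=L_k-\hat u_k,\qquad \hat u_i=\frac{\E_0[u_i]}{\E_0[L_0]}\,L_0 .
\]
Then $\hat u$ is a division of $S$ that delivers the interim means of $u$, and $\E_0[L_0]=\E_0[S-\sum_{l=1}^mu_l]$.
\end{lemma}

\begin{proof}
By independence, $\E_k$ integrates out the remaining types, so it is defined at every profile. We show by downward induction that
\[
L_k\ge0\qquad\text{and}\qquad\E_k[L_k]=\E_k\Big[S-\sum_{l=k+1}^mu_l\Big].
\]
This holds for $k=m$. If it holds for some $k\ge1$, then \eqref{eq:seqa} gives $\E_k[L_k]\ge\E_k[u_k]\ge0$. Hence $0\le\hat u_k\le L_k$ and $\E_k[\hat u_k]=\E_k[u_k]$. Subtracting $\hat u_k$ and applying $\E_{k-1}$ proves the claim for $k-1$.

By \eqref{eq:seqb}, the fractions of $L_0$ taken by the members of $G$ sum to at most one, and $\E_0[\hat u_i]=\E_0[u_i]$. Thus $\hat u$ is a division. For every agent, we have matched conditional means given a list of types that includes her own, so her interim means match too.
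\end{proof}

\section{Profit Maximization}

\subsection{Example with Two Types}

Two agents value a project of cost $3$ at $4$ with probability $1/4$, and at $1$ otherwise. The virtual values are $4$ and $0$, so a profit maximizer builds whenever someone has value $4$. Threshold payments earn $11/16$ in expectation. At the profile $(4,4)$ they collect only $1$ from each agent, which leaves a deficit.

Now divide the surplus sequentially. Agent 2 keeps her threshold utility, and a surplus of $2$ remains at each profile where the project is built. Agent 1 is owed $3/4$ when her value is $4$. She takes $3/8$ of the remainder, so she pays $13/4$ whatever agent 2 reports. The profit is $5/4$ when $v_1=4$ and $2$ at the profile $(1,4)$. Its mean is still $11/16$.

\subsection{Optimal Payment Rule for General Environments}

We carry out the construction for an arbitrary side $G$, as this will be needed in Section~\ref{sec:gft}. Profit maximization is the case $G=\emptyset$. Define the weights
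\[
w_i^G=v_i\ \text{ for } i\in G,\qquad w_k^G=\phi_k(v_k)\ \text{ for } k\notin G .
\]
Let $x^G$ maximize $w^G\cdot x-C(x)$, with ties broken by a fixed order on $\mathcal X$, and put $W^G=W(w^G)$.

\begin{lemma}\label{lem:bench}
Every BIC and interim IR mechanism satisfies $\E[\text{\rm profit}]+\sum_{i\in G}\E[u_i]\le\E[W^G]$.
\end{lemma}

\begin{proof}
The left side equals $\E[\sum_{i\in G}v_ix_i+\sum_{k\notin G}p_k-C(x)]$. By Lemma~\ref{lem:virtual}(ii), this is at most $\E[w^G\cdot x-C(x)]\le\E[W^G]$.
\end{proof}

\begin{lemma}\label{lem:main}
For every side $G$, the allocation $x^G$ has a deterministic ex-post admissible payment rule, and its surplus satisfies $S\ge W^G$. If $G=\emptyset$, the expected profit is $\E[W^\emptyset]$. If $|G|=1$, the rule can be chosen exactly balanced.
\end{lemma}

\begin{proof}
We first define a truthful mechanism that may run deficits, and then apply Lemma~\ref{lem:seq}. We drop the superscript $G$.

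\medskip\noindent\emph{Step 1 (threshold payments).} Fix an agent $i$ and the weights $w_{-i}$. As a function of $w_i$, $W$ is convex and piecewise linear, it equals $W_{-i}$ for very negative $w_i$, and $x_i$ is a subgradient. Hence there are finitely many numbers $\Delta_r>0$ and upward rays $J_r$ with endpoints $\theta_r$ such that
\begin{equation}\label{eq:rays}
x_i=\sum_r\Delta_r\one\{w_i\in J_r\},\qquad W-W_{-i}=\sum_r\Delta_r(w_i-\theta_r)\one\{w_i\in J_r\}.
\end{equation}
If tie-breaking selects an intermediate slope at a kink, we split the jump there between a closed ray and an open ray.

For $i\in G$, set $u_i=W-W_{-i}$. For $k\notin G$, let $B_r=\{v:\phi_k(v)\in J_r\}$, discard the empty sets among these, put $\tau_r=\inf B_r$, and set
\[
u_k=\sum_r\Delta_r(v_k-\tau_r)\one\{v_k\in B_r\}.
\]
In both cases, the agent is offered increments $\Delta_r$ at unit prices that do not depend on her report, and a truthful report accepts them optimally. So these utilities are non-negative and define a BIC mechanism.

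\medskip\noindent\emph{Step 2 (bounds on the rents).} For $k\notin G$, let $h_k=(v_k-\phi_k(v_k))x_k$. By Lemma~\ref{lem:virtual}(i), $h_k\ge0$, and so
\begin{equation}\label{eq:S}
S=W+\sum_{k\notin G}h_k\ge W\ge0 .
\end{equation}
Applying Lemma~\ref{lem:virtual}(iii) to each $B_r$ gives
\begin{equation}\label{eq:avg}
\E[u_k\mid v_{-k}]=\E[h_k\mid v_{-k}].
\end{equation}
Every $v\in B_r$ satisfies $v\ge\phi_k(v)\ge\theta_r$, so $\tau_r\ge\theta_r$. With \eqref{eq:rays}, this gives the pointwise bound
\begin{equation}\label{eq:point}
u_k\le\sum_r\Delta_r(v_k-\theta_r)\one\{v_k\in B_r\}=h_k+W-W_{-k}\le h_k+W .
\end{equation}

\medskip\noindent\emph{Step 3 (division).} Label the agents outside $G$ by $1,\dots,m$. For $l>k$, the expectation $\E_k$ integrates out $v_l$, so $\E_k[u_l]=\E_k[h_l]$ by \eqref{eq:avg}. Using \eqref{eq:S} and then \eqref{eq:point},
\[
\E_k\Big[S-\sum_{l=k}^mu_l\Big]=\E_k\Big[W+\sum_{l=1}^kh_l-u_k\Big]\ge0 .
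\]
This is \eqref{eq:seqa}. In the same way, $\E_0[S-\sum_{l=1}^mu_l]=\E_0[W]$, which is at least $\sum_{i\in G}\E_0[u_i]$ by \eqref{eq:side}. This is \eqref{eq:seqb}. Lemma~\ref{lem:seq} now provides a division $\hat u$, and the payments $v_ix_i-\hat u_i$ are ex-post admissible.

If $G=\emptyset$, the designer keeps $L_0$, whose mean is $\E[W]$. If $G=\{i\}$, give all of $L_0$ to agent $i$. Her interim utility becomes $\E_0[W]=\E_0[u_i]+\E[W_{-i}]$, because $W_{-i}$ does not depend on $v_i$. Adding a constant preserves \eqref{eq:bic}, and the mechanism is now exactly balanced.
\end{proof}

Taking $G=\emptyset$ in the two lemmas proves the following.

\begin{theorem}\label{thm:profit}
In every environment, some deterministic ex-post admissible mechanism maximizes expected profit among all BIC and interim IR mechanisms.
\end{theorem}

\section{Gains from Trade}\label{sec:gft}

\subsection{A Guarantee for $d$-Sided Markets}

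\begin{theorem}\label{thm:guarantee}
In every $d$-sided environment, $\EP\ge\SB/d$. In every environment, some exactly balanced ex-post admissible mechanism has expected surplus at least $\SB/n$.
\end{theorem}

\begin{proof}
Let $G_1,\dots,G_d$ be a partition into sides, and take any admissible mechanism. Summing Lemma~\ref{lem:bench} over the sides gives
\[
\sum_{j=1}^d\E[W^{G_j}]\ge d\,\E[\text{profit}]+\sum_i\E[u_i]\ge\E[S].
\]
Hence $\E[W^{G_j}]\ge\SB/d$ for some $j$, and we apply Lemma~\ref{lem:main} to $G_j$. For the second claim, use the partition into singletons.
\end{proof}

\subsection{The Guarantee Cannot Be Improved}

We now amplify the example of Section~\ref{sec:example}. Almost all of the surplus will come from $n$ families of profiles, one for each agent. Serving a family creates a rent for that agent, and the surplus in the relevant states can finance only one such rent. A rare type, which we call the sponsor, provides enough profit to finance all $n$, but it does so in states where the money cannot reach the types who are owed it. The families are equal-revenue tails, a standard device in lower bounds for trade. The sponsor is what separates the two participation constraints.

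\begin{theorem}\label{thm:lower}
Fix $n\ge2$, $\delta>0$ and $\Gamma\ge0$. There is a public project with $n$ agents and i.i.d., finitely supported, non-negative values such that $\SB=\FB>0$ and the following holds. Every BIC and ex-post IR mechanism whose deficit never exceeds $\Gamma\cdot\FB$ has expected surplus at most $(1/n+\delta)\FB$.
\end{theorem}

\begin{proof}
The project costs $n-1$. Take $\epsilon\in(0,1)$, an integer $K\ge1$ and $0<\eta<1/(4n^3)$, all to be chosen later, and put $f=\eta2^{-K}$. Values are distributed as follows.
\[
\begin{array}{l|cccc}
\text{value}& n & a_0=1 & a_k=\epsilon2^{-k}\ \ (1\le k\le K) & 0\\ \hline
\text{probability}& f^n & f & 2^{k-1}f & 1-\eta-f^n
\end{array}
\]
We call $n$ the \emph{sponsor} type and $a_0,\dots,a_K$ the \emph{ordinary} types. The types $a_0,\dots,a_{k-1}$ have total probability $2^{k-1}f$, and all ordinary types together have probability $\eta$.

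If there is no sponsor and two agents have values below $1$, the values sum to at most $n-2+\epsilon$. So the gain $\sum_iv_i-(n-1)$ is positive only at three kinds of profiles.
\begin{enumerate}
\item[(A)] All agents have type $a_0$. The probability is $f^n$ and the gain is $1$.
\item[(B)] Agent $i$ has type $a_k$ with $k\ge1$, and all others have type $a_0$. For each $i$ and $k$, the probability is $2^{k-1}f^n$ and the gain is $\epsilon2^{-k}$.
\item[(C)] Some agent is a sponsor. The total probability is at most $nf^n$ and the gain is at most $n^2$.
\end{enumerate}
The profiles of kind (B) show that
\begin{equation}\label{eq:fb}
\FB\ge nK\epsilon f^n/2 .
\end{equation}

\medskip\noindent\emph{Step 1 ($\SB=\FB$).} Build exactly when the gain is positive, and charge each agent the lowest type at which the project would still be built. This mechanism is truthful, ex-post IR and efficient. Its payments are non-negative, so it never loses more than $n-1$.

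At a profile of kind (B), each of the $n-1$ agents of type $a_0$ pays $1$, so there is no loss. If one agent is a sponsor and all others have value $0$, the sponsor pays $n$ and the profit is $1$. Since $f^n\le\eta$, this event has probability at least $nf^n(1-2\eta)^{n-1}\ge nf^n(1-2n\eta)$. The other profiles of kind (C) contain a sponsor and a second non-zero type, and have probability at most $2n^2\eta f^n$. Accounting also for profile (A), the expected profit is at least
\[
f^n\big[n(1-2n\eta)-(n-1)(2n^2\eta+1)\big]\ge f^n(1-4n^3\eta)>0 .
\]
The mechanism is therefore admissible.

\medskip\noindent\emph{Step 2 (rents of the ordinary types).} Take any mechanism as in the statement. Write $y_{ik}=X_i(a_k)$, and use the scores $\lambda_i=\one\{v_i\text{ is ordinary}\}$. We have $U_i(a_K)\ge0$, and \eqref{eq:bic} gives $U_i(a_{k-1})\ge U_i(a_k)+(a_{k-1}-a_k)y_{ik}$. Summing over the ordinary types,
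\begin{equation}\label{eq:rents}
\E[\lambda_iU_i]\ge\sum_{k=1}^K2^{k-1}f\,(a_{k-1}-a_k)\,y_{ik}=(1-\epsilon)f\,y_{i1}+\frac{\epsilon f}{2}\sum_{k=1}^Ky_{ik}.
\end{equation}

\medskip\noindent\emph{Step 3 (surplus available to them).} The probability of building at the profile of kind (B) indexed by $(i,k)$ is at most $y_{ik}/f^{n-1}$. So this profile contributes at most $\epsilon fy_{ik}/2$ to the expected surplus. Profile (A) contributes at most $f^n$. Profiles that contain both a sponsor and an ordinary type have probability at most $n^2\eta f^n$, and contribute at most $n^4\eta f^n$. No other profile with an ordinary type has a positive gain.

The utilities form a division of $S+\Gamma\cdot\FB$, and an ordinary type is present with probability at most $n\eta$. Lemma~\ref{lem:score} therefore gives
\[
\sum_i\E[\lambda_iU_i]\le\frac{\epsilon f}{2}\sum_{i}\sum_{k=1}^Ky_{ik}+(1+n^4\eta)f^n+n\eta\,\Gamma\cdot\FB .
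\]
When we substitute \eqref{eq:rents}, the double sums cancel and we obtain
\begin{equation}\label{eq:one}
(1-\epsilon)f\sum_iy_{i1}\le(1+n^4\eta)f^n+n\eta\,\Gamma\cdot\FB .
\end{equation}

\medskip\noindent\emph{Step 4 (total surplus).} Since $X_i$ is non-decreasing, $y_{ik}\le y_{i1}$. Adding the contributions of the three kinds of profiles,
\[
\E[S]\le(1+n^3)f^n+\frac{K\epsilon f}{2}\sum_iy_{i1}.
\]
By \eqref{eq:one} and \eqref{eq:fb},
\[
\frac{\E[S]}{\FB}\le\frac{2(1+n^3)}{nK\epsilon}+\frac{1+n^4\eta}{n(1-\epsilon)}+\frac{nK\epsilon\,\eta\,\Gamma}{2(1-\epsilon)} .
\]
Choose $\epsilon$ small, then $K$ large, and then $\eta$ small. The right side falls below $1/n+\delta$.
\end{proof}

\begin{corollary}\label{cor:exact}
For every $d\ge2$, the infimum of $\EP/\SB$ over $d$-sided environments with $\SB>0$ is exactly $1/d$. Over bilateral trade problems it is exactly $1/2$.
\end{corollary}

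\begin{proof}
Combine Theorem~\ref{thm:guarantee} with Theorem~\ref{thm:lower} for $n=d$ and $\Gamma=0$. For $n=2$, the instance is the bilateral problem in which the buyer's value is $1+v_1$ and the seller's cost is $2-v_2$.
\end{proof}

By the revelation principle, the bound covers any equilibrium of any bargaining game that uses no outside money and in which no trader accepts a loss. Against the second-best benchmark, therefore, no such protocol has a better worst case than a single take-it-or-leave-it offer by a randomly chosen trader.

\section{Conclusion}

Ex-post participation and the absence of deficits together restrict where money can flow, since a type can be paid only from the states in which it occurs. A profit maximizer is never hurt by this restriction. A designer who maximizes gains from trade may need to move money between unrelated parts of the type space, and the worst-case cost of being unable to do so is a factor equal to the number of sides.

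We leave three questions open. Our hard instances are irregular, and we do not know the worst case under monotone hazard rates with more than two agents. Our payment rule may pay agents who receive nothing, and it would be useful to know when this can be avoided. Finally, Theorem~\ref{thm:char} makes no use of the single-parameter structure, but Lemma~\ref{lem:main} does, and the worst case for multi-parameter types remains to be determined.

\begin{thebibliography}{99}
\small
\bibitem{AGV79} C. d'Aspremont and L.-A. G\'erard-Varet. Incentives and incomplete information. \emph{Journal of Public Economics}, 1979.
\bibitem{BCGZ18} M. Babaioff, Y. Cai, Y. A. Gonczarowski and M. Zhao. The best of both worlds: Asymptotically efficient mechanisms with a guarantee on the expected gains-from-trade. \emph{EC}, 2018.
\bibitem{BRTW26} M. Babaioff, A. Rubinstein, X. Tan and K. Wang. Approximating gains-from-trade in matching markets. arXiv:2604.00129, 2026.
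\bibitem{BLWZ26} X. Bei, B. Li, W. Wu and S. Zhou. Second-best gains from trade in matching markets. arXiv:2609.18724, 2026.
\bibitem{BWZ26} X. Bei, W. Wu and S. Zhou. The power of simple mechanisms: A tight $e$-approximation for gains from trade in matching markets. arXiv:2609.37997, 2026.
\bibitem{BCWWX26} D. Bergemann, Y. Cai, K. Wang, J. Wu and R. Xu. Second-best trade is half efficient in multidimensional markets. arXiv:2611.14489, 2026.
\bibitem{BMPSV} M. Bojko, P. McAfee, R. Paes Leme, B. Sivan and S. Vassilvitskii. Revenue variance minimization: Beyond first price auctions. arXiv:2403.04856.
\bibitem{B91} K. C. Border. Implementation of reduced form auctions: A geometric approach. \emph{Econometrica}, 1991.
\bibitem{BN09} T. B\"orgers and P. Norman. A note on budget balance under interim participation constraints: The case of independent types. \emph{Economic Theory}, 2009.
\bibitem{BCWZ17} J. Brustle, Y. Cai, F. Wu and M. Zhao. Approximating gains from trade in two-sided markets via simple mechanisms. \emph{EC}, 2017.
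\bibitem{CJ07} O. Compte and P. Jehiel. On quitting rights in mechanism design. \emph{American Economic Review}, 2007.
\bibitem{C96} F. Cornelli. Optimal selling procedures with fixed costs. \emph{Journal of Economic Theory}, 1996.
\bibitem{CR85} J. Cr\'emer and M. H. Riordan. A sequential solution to the public goods problem. \emph{Econometrica}, 1985.
\bibitem{DMSW22} Y. Deng, J. Mao, B. Sivan and K. Wang. Approximately efficient bilateral trade. \emph{STOC}, 2022.
\bibitem{E07} E. Elkind. Designing and learning optimal finite support auctions. \emph{SODA}, 2007.
\bibitem{FSV16} J. Flesch, M. Schr\"oder and D. Vermeulen. Implementable and ex-post IR rules in bilateral trading with discrete values. \emph{Mathematical Social Sciences}, 2016.
\bibitem{GMO11} S. Galavotti, N. Muto and D. Oyama. On efficient partnership dissolution under ex post individual rationality. \emph{Economic Theory}, 2011.
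\bibitem{Ga57} D. Gale. A theorem on flows in networks. \emph{Pacific Journal of Mathematics}, 1957.
\bibitem{G91} T. A. Gresik. Ex ante efficient, ex post individually rational trade. \emph{Journal of Economic Theory}, 1991.
\bibitem{H26} J. Hartline. Robustness in mechanism design. arXiv:2610.01805, 2026.
\bibitem{LQRW26} Z. Liu, Y. Qin, Z. Ren and Z. Wang. Second-best bilateral trade is $1/2$ efficient. arXiv:2606.03849, 2026.
\bibitem{LQW26} Z. Liu, Y. Qin and Z. Wang. From bilateral trade to matching markets: Sharp gains from trade. arXiv:2609.30702, 2026.
\bibitem{MP90} G. J. Mailath and A. Postlewaite. Asymmetric information bargaining problems with many agents. \emph{Review of Economic Studies}, 1990.
\bibitem{M81} R. B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 1981.
\bibitem{MS83} R. B. Myerson and M. A. Satterthwaite. Efficient mechanisms for bilateral trading. \emph{Journal of Economic Theory}, 1983.
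\end{thebibliography}

\appendix

\section{Facts on Ironed Virtual Values}\label{app:virtual}

\begin{proof}[Proof of Lemma~\ref{lem:virtual}]
Drop the agent's index and let $Q(t)=\P[v\ge t]$. Let $R$ be the least concave function on $[0,1]$ that lies above the origin and the points $(Q(t),tQ(t))$ for $t\in V$. Call $q$ a \emph{contact point} if $(q,R(q))$ is one of these points. The contact points form a closed set that contains $0$ and $1$, and $R$ is affine on each interval between them. Under our assumptions on the prior, $R$ is Lipschitz.

Define $\phi(v)$ as the left derivative of $R$ at $Q(v)$. The case $Q(v)=0$ occurs only at the top of a continuous prior, and there we use the right derivative, which equals $v$. Then $\phi$ is bounded and non-decreasing, and for every $t\in V$,
\begin{equation}\label{eq:hull}
\E[\phi(v)\one\{v\ge t\}]=R(Q(t))\ge tQ(t),
\end{equation}
with equality when $Q(t)$ is a contact point.

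(i) Suppose $Q(v)>0$, and let $Q(t)$ be the first contact point at or to the right of $Q(v)$, so that $t\le v$. The left derivatives of $R$ at $Q(v)$ and at $Q(t)$ agree. By concavity they are at most $R(Q(t))/Q(t)=t$.

(ii) The interim allocation is non-negative and non-decreasing. Almost surely, it therefore equals $\int\one\{v\ge t\}\,\nu(dt)$ for a finite measure $\nu$ on $V$. By \eqref{eq:bic} and interim IR, the interim payment is at most $\int t\,\one\{v\ge t\}\,\nu(dt)$. Take expectations and apply \eqref{eq:hull}.

(iii) Let $\tau=\inf B$, so that $B$ and $\{v\ge\tau\}$ agree up to a null set. If $0<Q(\tau)<1$, then $\phi$ is strictly larger on $B$ than off $B$, so $R$ is not affine near $Q(\tau)$. In every case, then, $Q(\tau)$ is a contact point, and \eqref{eq:hull} holds with equality at $t=\tau$.
\end{proof}

\end{document}
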